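\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,stmaryrd}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\eu}{g_{\mathrm{eu}}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sign}{\mathrm{signature}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title{The least Weyl energy of manifolds with a given boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For every $n\geq 4$ we compute the infimum of $\int|W|^{n/2}$ over the compact oriented $n$-manifolds with a prescribed Riemannian boundary. We obtain a sharp quantitative form, and an approximate converse, of the integrality of eta invariants on boundaries of locally conformally flat manifolds.
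\end{abstract}
\maketitle

\section{Introduction and statement}

Secondary invariants can prevent a closed Riemannian manifold $(M,h)$ from bounding a locally conformally flat one. Write $\eta(M,h)$ for the eta invariant of the odd signature operator, normalized as in \cite{apsi}; the invariant used in \cite{dai,mor} is twice this one.
\begin{itemize}
\item Chern and Simons \cite{cs}, and Atiyah, Patodi and Singer \cite{apsii}, obstructed conformal immersions and embeddings of $3$-manifolds in $\bR^4$.
\item Long and Reid \cite{lr} showed that $\eta\in\bZ$ for the geodesic boundary of a compact hyperbolic $4$-manifold. Dai \cite{dai} extended this to umbilic boundaries of locally conformally flat manifolds.
\item Moroianu \cite{mor} removed the umbilicity assumption: $\eta\in\bZ$ for the boundary of any compact oriented locally conformally flat $4k$-manifold. He also treated the Dirac operator.
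\end{itemize}

A \emph{filling} of a closed oriented $(M^{n-1},h)$ is a compact oriented Riemannian manifold $(X^n,g)$ with boundary $(M,h)$. Its failure to be locally conformally flat is measured by the conformally invariant \emph{Weyl energy}
\[
E(X)=\int_X|W|^{n/2}\,dv_g ,
\]
where $|W|$ is the Hilbert--Schmidt norm of the Weyl operator on $2$-forms. If $n=4$ and $g$ is of product type near $M$, the signature formula of \cite{apsi} is
\begin{equation}\label{sig4}
\tfrac1{12\pi^2}\int_X\left(|W^+|^2-|W^-|^2\right)dv_g=\sign(X)+\eta(M,h),
\end{equation}
so that $E(X)\geq12\pi^2\dist(\eta,\bZ)$. We will show that this bound is the exact infimum for every $(M,h)$, and we will find the exact infimum in all dimensions.

Let $\cP$ be the space of real polynomials of degree $n$ in the Pontryagin classes, with $\deg p_j=4j$. It is zero unless $4$ divides $n$. An algebraic Weyl tensor $W$ on $\bR^n$ defines $\bp(W)\in\cP^*$ by $P(W)=\langle\bp(W),P\rangle\,\mathrm{vol}$. Pontryagin forms depend only on the Weyl tensor \cite{avez}, so their integrals over $X$ are the components of
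\[
\bp(X)=\int_X\bp(W)\,dv_g\in\cP^*.
\]
The values of $\bp$ on closed oriented manifolds form a lattice $\Lambda$ of full rank \cite{thom}. We give $\cP^*$ the norm whose unit ball is the convex hull of $\{\bp(W):|W|=1\}$, and we give the torus $\cP^*/\Lambda$ the quotient distance. Two fillings of product type glue to a closed manifold, so
\[
\xi(M,h):=\bp(X)\bmod\Lambda,\qquad X\text{ a filling of product type},
\]
depends only on $(M,h)$. Its value on the Hirzebruch polynomial is $\eta(M,h)$ modulo $\bZ$.

Call a filling \emph{admissible} if $W(U_1,U_2,U_3,\nu)=0$ whenever the $U_i$ are tangent and $\nu$ is normal to $M$. Locally conformally flat fillings are admissible, and so are fillings with umbilic boundary.

\begin{theorem}\label{main}
Let $n\geq4$, and let $(M,h)$ be a closed Riemannian $(n-1)$-manifold which is an oriented boundary. Then
\[
\inf\{E(X):X\text{ an admissible filling of }(M,h)\}=\dist\big(\xi(M,h),0\big),
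\]
and the infimum is approached by connected fillings of product type. It equals
\[
12\pi^2\,\dist\big(\eta(M,h),\bZ\big)
\]
when $n=4$, and it vanishes when $4\nmid n$. If $M$ is a spin boundary, the first formula holds for spin fillings, with $\Lambda$ replaced by the lattice $\Lambda_{\mathrm{spin}}$ of closed spin manifolds.
\end{theorem}

The case $E(X)=0$ of the lower bound gives the integrality theorem of \cite{mor}. In the other direction, $\xi(M,h)$ is the only obstruction to admissible fillings of arbitrarily small energy. One cannot ask for energy zero: $h$ would then be locally conformal to the metric of a Euclidean hypersurface, and a generic metric is not.

We can also dispense with the boundary condition. Part of the obstruction may then survive.

\begin{theorem}\label{free}
Let $n=4k$ and let $(M,h)$ be as above, with $M\neq\emptyset$. There is a linear subspace $V(h)\subset\cP^*$, defined in Section \ref{trans} by pointwise algebra from the curvature of $h$, such that
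\[
\inf\{E(X):X\text{ any filling of }(M,h)\}=\dist\big(\xi(M,h),\,V(h)\bmod\Lambda\big).
\]
\begin{enumerate}
\item If the Weyl tensor of $h$ vanishes, then $V(h)$ is the line annihilating all monomials other than $p_1^k$. In particular the infimum is always zero for $n=4$.
\item For an open dense set of metrics $h$ we have $V(h)=\cP^*$, and the infimum is zero.
\end{enumerate}
\end{theorem}

For each $k\geq2$ this infimum is positive for infinitely many round lens spaces (Section \ref{cons}).

The lower bounds are Chern--Weil theory, and the work lies in constructing fillings. On a fixed closed manifold the infimum of $E$ was introduced by Kobayashi \cite{kob}, who observed that a non-zero Pontryagin number makes it positive. In dimension $4$, Taubes \cite{taubes} removed $W^+$ by many connected sums, Kapovich \cite{kap} made closed spin manifolds conformally flat by a connected sum, and Malchiodi and Malizia \cite{mm1,mm2} found conditions under which a connected sum lowers the energy. We too change the topology, and we have no control on the topology of our fillings. The main step is to cancel a region against its mirror image at an arbitrarily small cost.

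\section{The index formula and the Chern--Weil bound}

For a filling $X$ of product type and dimension $4k$, the index theorem of \cite{apsi} gives
\begin{equation}\label{aps}
\int_XL=\sign(X)+\eta(M,h),\qquad
\int_X\hat A\,\mathrm{ch}(F\otimes\bC)=\mathrm{index}_F+\bar\eta_F .
\end{equation}
In the second formula $X$ is spin, $F$ is a real tensor bundle, and $\bar\eta_F$ is half the sum of the eta invariant and the nullity of the Dirac operator of $M$ twisted by $F$. Thus $\xi(M,h)$ and its spin version determine these invariants modulo $\bZ$.

Since $\bp(W)$ is homogeneous of degree $n/2$, our choice of norm gives
\begin{equation}\label{cw}
\|\bp(X)\|\leq E(X)
\end{equation}
for every oriented Riemannian $n$-manifold of finite energy.

Let $X$ be such a manifold, without boundary, but possibly non-compact or disconnected. We write $-X$ for $X$ with the opposite orientation. A \emph{modification} of $X$ is a Riemannian manifold $X'$ obtained by replacing a compact smooth domain $K\subset X$ by a compact manifold $K'$ with the same boundary, such that $K'\cup(-K)$ is null-bordant. The metric is unchanged outside $K$, and smooth on $X'$. This is an equivalence relation. Moreover $\bp(X')=\bp(X)$, because the difference consists of the Pontryagin numbers of $K'\cup(-K)$. Set
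\[
\cE(X)=\inf\{E(X'):X'\text{ a modification of }X\}.
\]
Both theorems rest on the following one.

\begin{theorem}\label{relax}
For $n\geq4$ we have $\cE(X)=\|\bp(X)\|$. The same is true if all manifolds and bordisms are required to be spin.
\end{theorem}

The oriented and the spin cases will be proved together.

\section{Transgression forms}\label{trans}

Choose a local orthonormal coframe of $(M,h)$, written as a column $e$, and let $R^M$ be the matrix of curvature $2$-forms. A symmetric $2$-tensor $A$ gives a column of $1$-forms $a^i=\sum_jA_{ij}e^j$, and a connection
\[
\nabla^A=(\nabla^M\oplus d)+\begin{pmatrix}0&-a\\a^\top&0\end{pmatrix}
\]
on $TM\oplus\bR$. Entries of matrices are multiplied by the exterior product. A path $A_s$ gives a connection over $[0,1]\times M$ with curvature
\begin{equation}\label{curv}
R=\begin{pmatrix}B&-b\\b^\top&0\end{pmatrix},\qquad B=R^M-aa^\top,\qquad b=ds\wedge\dot a+d^\nabla a.
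\end{equation}
The symmetry of $A_s$ and the Bianchi identity imply
\begin{equation}\label{id}
e^\top e=a^\top a=e^\top a=e^\top b=0,\qquad Be=0,\qquad e^\top B=0 .
\end{equation}
Up to constant factors, the Pontryagin forms of $R$ are the homogeneous parts of
\begin{equation}\label{det}
\det(1+R)=\det(1+B)\,\big(1+b^\top(1+B)^{-1}b\big).
\end{equation}

Define $\tau(A)\in\cP^*$ by $\langle\tau(A),P\rangle=\int_{[0,1]\times M}P(R)$, for any path from $0$ to $A$. By the Stokes formula the path is irrelevant. If a filling $(X,g)$ has second fundamental form $A$, its Levi-Civita connection restricts to $\nabla^A$ over $M$. Hence, for a metric $g_0$ of product type on $X$ inducing $h$,
\begin{equation}\label{tau}
\bp(X,g)=\bp(X,g_0)+\tau(A).
\end{equation}

The next result extends the vanishing theorem of \cite{mor}, where the whole Weyl tensor is zero along $M$.

\begin{proposition}\label{van}
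The second fundamental form $A$ of an admissible filling satisfies $\tau(A)=0$.
\end{proposition}
\begin{proof}
By the Codazzi equation and admissibility, $d^\nabla a=\alpha\wedge e$, where $\pm\alpha$ is the contraction of the Schouten tensor of $g$ with $\nu$. Along the path $sA$ we thus have $b=ds\wedge a+s\,\alpha\wedge e$. The coefficient of $ds$ in $b^\top B^jb$ is a combination of $\alpha\wedge a^\top B^je$ and $\alpha\wedge e^\top B^ja$, and these vanish for all $j\geq0$ by \eqref{id}. By \eqref{det}, no Pontryagin form of $R$ involves $ds$.
\end{proof}

Let $n=4k$. For $x\in M$, consider all columns $a$ of $1$-forms on $T_xM$ and $b$ of $2$-forms on $\bR\partial_s\oplus T_xM$ such that $e^\top a=e^\top b=0$. The matrix $R$ of \eqref{curv} defines $\bp(R)\in\cP^*$ by $P(R)=\langle\bp(R),P\rangle\,\mathrm{vol}$. We let $V(h)$ be the linear span of these vectors, as $x,a,b$ vary.

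\begin{proposition}\label{range}
The image of $\tau$ is $V(h)$.
\end{proposition}
\begin{proof}
Clearly $\tau(A)\in V(h)$. For the converse, note that every pair $(a,b)$ as above occurs at $(0,x)$ for some path $A+s\dot A$, because the Koszul sequence $T^*\otimes S^2T^*\to\Lambda^2T^*\otimes T^*\to\Lambda^3T^*$ is exact. As $\bp(R)$ is linear in $\dot A(x)$, we can choose a basis $v_1,\dots,v_m$ of $V(h)$ such that $v_i$ comes from a point $x_i$, a $1$-jet of $A$ at $x_i$, and $\dot A=d\phi_i\otimes d\phi_i$ for some function $\phi_i$. Moving the points slightly, we may assume them distinct. Fix one tensor $A$ having all these $1$-jets.

Consider the path $A+sf\,d\phi\otimes d\phi$, where $f$ is a function. Both $\dot a$ and $d^\nabla\dot a$ are divisible by $d\phi$. Every term of $P(R)$ contains a factor $ds\wedge\dot a$, which therefore kills the dependence of the other factors on $s$. Hence $\tau$ is affine along this path. For bump functions $f_i$ of integral $1$, with small disjoint supports around the $x_i$, we get
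\[
\tau\Big(A+\sum s_if_i\,d\phi_i\otimes d\phi_i\Big)=\tau(A)+\sum s_iv_i',
\]
where $v_i'\in V(h)$ is close to $v_i$. The $v_i'$ are again a basis.
\end{proof}

\begin{proposition}\label{vh}
Assertions (1) and (2) of Theorem \ref{free} about $V(h)$ hold.
\end{proposition}
\begin{proof}
(1) Here $R^M=e\sigma^\top+\sigma e^\top$, where $\sigma$ is the column of the Schouten tensor of $h$, so $e^\top\sigma=0$. Expand $\tr B^j$ and $b^\top B^jb$ for $j\geq1$. In a term containing $e$, this column is contracted with $e,\sigma,a$ or $b$, which gives zero. Every other term contains $a^\top a$ or the square of the $3$-form $a^\top b$. Thus $\det(1+R)=1+b^\top b$, and $p_j(R)=0$ for $j\geq2$. To see that $V(h)\neq0$, take
\[
b^1=ds\wedge e^1+\sum_{j=1}^{2k-1}e^{2j}\wedge e^{2j+1},\qquad b^{2j}=e^1\wedge e^{2j+1},\qquad b^{2j+1}=0\quad(j\geq1).
\]
Then $e^\top b=0$ and $(b^\top b)^k=(b^1)^{2k}\neq0$.

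(2) Suppose that $P\in\cP$ vanishes on all matrices \eqref{curv} with $a=0$, $e^\top b=0$, and $B$ an arbitrary algebraic curvature tensor on $\bR^{n-1}$. View $P$ as a function on algebraic curvature tensors on $\bR^n$. For a unit covector $ds$, its derivative at any point in a direction $(ds\otimes ds)\owedge\dot A$ is the value of $P$ on such a matrix. Indeed this direction is divisible by $ds$, so the other factors may be restricted to $\ker ds$. These directions span all curvature tensors, whence $P=0$.

So there are $m=\dim\cP$ pairs $(B_i,b_i)$ for which the vectors $\bp(R_i)$ form a basis of $\cP^*$. With the $b_i$ fixed, their determinant is a non-zero polynomial in $B_1,\dots,B_m$. The curvature of $h$ at $m$ distinct points can be perturbed freely, so $V(h)=\cP^*$ for a dense set of metrics. The condition is clearly open.
\end{proof}

\section{Conformally flat fillings of immersed spheres}

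A \emph{M\"obius manifold} is an oriented $n$-manifold with an atlas in $S^n$ whose transition maps are M\"obius transformations. Equivalently, it carries a locally conformally flat conformal class.

The strategy of this section is that of Kapovich \cite{kap} in dimension $4$: first allow branching, then remove it with a Kleinian group. He used reflection groups, and suggested that arithmetic groups as in \cite{cd} should serve in higher dimensions. Our use of congruence subgroups to separate hyperplanes follows Millson \cite{millson}.

\begin{lemma}\label{klein}
Let $O\subset S^n$ be open and $C\subset O$ compact. There exist a closed spin M\"obius manifold $Z$, a M\"obius embedding of a neighborhood of $C$ in $Z$, and a continuous map $\rho:Z\to O$ whose restriction to $C$ is homotopic to the inclusion.
\end{lemma}
\begin{proof}
Realize $\bH^{n+1}$ by the quadratic form $x_1^2+\dots+x_{n+1}^2-\sqrt2x_0^2$, and $S^n$ as its visual sphere at a point $o$. The orientation-preserving isometries with entries in $\bZ[\sqrt2]$ form a cocompact lattice $\Gamma_0$ \cite{bhc}. For a hyperplane $H\not\ni o$, let $B_H\subset S^n$ be the open ball at infinity on the side of $H$ not containing $o$.

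Take $\delta$ small, with the $10\delta$-neighborhood of $C$ contained in $O$. Cover $C$ by finitely many balls $B_i=B_{H_i}$ of radius less than $\delta$, each meeting $C$, where $H_i=v_i^\perp$ and $v_i\in\bZ^{n+2}$. For $\zeta\in B_i$, the closed horoball at $\zeta$ through $o$ meets the closed half-space of $H_i$ containing $o$ in a compact set, locally uniformly in $\zeta$. Choose a closed ball $\bB\subset\bH^{n+1}$ about $o$ which meets every $H_i$ and contains one such set for each $\zeta\in C$.

The Galois conjugate form is positive definite, so the conjugates of the vectors in $\bigcup\Gamma_0v_i$ are bounded. Since $\bZ[\sqrt2]$ is discrete in $\bR^2$, only finitely many of these vectors $v$ have $v^\perp$ meeting a given compact set. For the same reason $\langle v,w\rangle$ takes finitely many values on pairs whose hyperplanes meet, as then $\langle v,w\rangle^2\leq\langle v,v\rangle\langle w,w\rangle$. Hence a principal congruence subgroup $\Gamma$ of high level has the following properties.
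\begin{enumerate}
\item[(a)] If $v\in\Gamma v_i$, $w\in\Gamma v_j$ and $v^\perp$ meets $w^\perp$, then $\langle v,w\rangle=\langle v_i,v_j\rangle$. In particular $\partial B_i$ meets $\partial B_j$.
\item[(b)] The only hyperplane in $\Gamma H_i$ meeting $\bB$ is $H_i$.
\item[(c)] $\gamma\bB\cap\bB=\emptyset$ for $\gamma\in\Gamma\setminus\{1\}$.
\end{enumerate}
Apply Selberg's lemma to the preimage of $\Gamma$ in $\mathrm{Spin}(n+1,1)$. After passing to a subgroup of finite index, $\Gamma$ is torsion-free and acts on the spin structure of $S^n$.

The locally finite family $\bigcup\Gamma H_i$ cuts $\bH^{n+1}$ into convex chambers. Let $\Pi$ be the closed chamber containing $o$. Its stabilizer $\Gamma_\Pi$ acts cocompactly on $\Pi$, because $\Gamma$ is cocompact. Put $\Omega=S^n\setminus\partial_\infty\Pi$. The nearest point projection $\Omega\to\Pi$ is continuous, proper and equivariant, so $Z=\Omega/\Gamma_\Pi$ is a closed spin M\"obius manifold. This projection sends $C$ into $\bB$. By (c), $C$ and hence a neighborhood of $C$ embed in $Z$.

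Call a hyperplane a wall if it contains a facet of $\Pi$. Let $\Omega_i$ be the union of the $B_H$ over the walls $H\in\Gamma H_i$. These sets are $\Gamma_\Pi$-invariant and cover $\Omega$. We claim that
\begin{equation}\label{nerve}
\Omega_j\cap(\Omega_i\cup B_i)\neq\emptyset\quad\Longrightarrow\quad\overline B_i\cap\overline B_j\neq\emptyset .
\end{equation}
Suppose $B_H$ meets $B_{H'}$, where $H\in\Gamma H_j$ is a wall, and $H'\in\Gamma H_i$ is a wall or is $H_i$. If $H$ meets $H'$, use (a). Otherwise one of them separates the other from $o$. No hyperplane of the family separates a wall from $o$, so $H'=H_i$ and $H$ separates it from $o$. Then $H$ meets $\bB$, so $H=H_j$ by (b), and $B_i\subset B_j$. This proves \eqref{nerve}.

Let $c_i\in S^n\subset\bR^{n+1}$ be the center of $B_i$, and let $\{\chi_i\}$ be a partition of unity on $Z$ subordinate to the sets $\Omega_i/\Gamma_\Pi$. Define $\rho=\sum\chi_ic_i/|\sum\chi_ic_i|$. By \eqref{nerve}, $\rho$ takes values within $3\delta$ of $C$, and moves the points of $C$ by at most $3\delta$.
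\end{proof}

Let $S=\partial D^n$. An immersion $f:S\to S^n$ is \emph{fillable} if there is a compact spin M\"obius manifold $Y$ with oriented boundary $S$ such that
\begin{itemize}
\item near $\partial Y$ the structure is pulled back by an orientation-preserving immersion into $S^n$ extending $f$;
\item $Y\cup(-D^n)$ is spin null-bordant.
\end{itemize}

\begin{proposition}\label{fill}
Every immersion regularly homotopic to the standard inclusion $S\subset\bR^n\subset S^n$ is fillable.
\end{proposition}
\begin{proof}
The standard inclusion is filled by $D^n$. Extend an immersion $f$ to an immersion $F:S\times[-1,1]\to S^n$, with the second variable $s$ increasing towards the side to be filled. For $u:S\to(-1,1)$ put $f_u(x)=F(x,u(x))$. Every immersion $C^1$-close to $f$ is some $f_u$, up to a diffeomorphism of $S$ isotopic to the identity. So it suffices to show that the fillability of $f_u$ does not depend on $u$.

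We can strictly decrease $u$ by adding a collar to $Y$. It remains to increase $u$ to a constant. By a partition of unity, this can be done in finitely many steps $u\leq u'$ of the following kind: $u'-u$ is supported in the interior of a closed disc $D\subset S$, and $F$ embeds a neighborhood of $\{x\in D,\ u\leq s\leq u'\}$.

Let $Y$ fill $f_u$. It contains a collar $\{u\leq s\leq u+2\delta\}$ for small $\delta>0$. The disc $\Delta=\{x\in D,\ s=u+\delta\}$ lies in $Y$ and, through $F$, in $S^n$. Cut $Y$ and $S^n$ along $\Delta$ and reglue them crosswise, as in the bubbling of projective structures \cite{gkm}. The result $Y^\sharp$ is diffeomorphic to $Y\#S^n=Y$. It is M\"obius away from the sphere $K=\partial\Delta$, and near $K$ it is the double cover of $S^n$ branched along $K$. The region
\[
Q=\{u\leq s\leq u'+\delta/2\},
\]
with the structure pulled back by $F$, embeds in $Y^\sharp\setminus K$ as a collar: its part $s<u+\delta$ goes to $Y$, and the rest goes to $S^n$.

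Choose a closed tubular neighborhood $N$ of $K$ in $S^n$ so thin that its branched double cover $\widetilde N\subset Y^\sharp$ misses $Q$. Apply Lemma \ref{klein} to $C=S^n\setminus\inte N$ and $O=S^n\setminus K$. Since $K$ bounds a disc, $O$ is homotopy equivalent to a circle. Pull back its connected double cover by $\rho$. We get a closed spin M\"obius manifold $\widetilde Z$ containing the double cover $\widetilde C$ of $C$. The structures match along $\partial\widetilde N=\partial\widetilde C$, so
\[
Y'=(Y^\sharp\setminus\inte\widetilde N)\cup(\widetilde Z\setminus\inte\widetilde C)
\]
is an unbranched M\"obius manifold containing $Q$.

We check the spin condition. The union $\widetilde N\cup\widetilde C$ is a sphere, and it induces a spin structure on $\widetilde C$. The lift of $\rho$ shows that $H^1(\widetilde Z;\bZ/2)\to H^1(\widetilde C;\bZ/2)$ is onto, so this structure extends to $\widetilde Z$. As $n\geq4$, the spin structure of $\widetilde N\cong S^{n-2}\times D^2$ is unique. Thus $Y'$ is spin, and $Y'\sqcup S^n$ arises from $Y^\sharp\sqcup\widetilde Z$ by exchanging two pieces with the same spin boundary. Such an exchange preserves the bordism class relative to $S$. Removing $\{u\leq s<u'\}$ from $Y'\sqcup(-\widetilde Z)$ therefore gives a filling of $f_{u'}$.
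\end{proof}

\section{Doubling along a torus}

The metric of a double has a crease along the boundary. We now show that, if the boundary is a torus, the crease can be removed at an arbitrarily small cost.

\begin{proposition}\label{wall}
Let $\Sigma=\bR^{n-1}/\bZ^{n-1}$, let $h_t$ be a smooth family of metrics on $\Sigma$ for $0\leq t\leq t_0$, and put $g=h_{|t|}+dt^2$ on $N=\Sigma\times[-t_0,t_0]$. There is a constant $C$ with the following property. For every small $w>0$, one can replace finitely many balls in $\{|t|<6w\}$ by manifolds spin bordant to them relative to the boundary, and find a smooth metric on the result which equals $g$ on $\{|t|\geq6w\}$ and has energy at most $Cw$ on the remaining part.
\end{proposition}

We need an immersed punctured torus, as in Kirby's torus trick \cite{kirby}. Let $T_0$ be $T^n=\bR^n/\bZ^n$ minus the open ball of radius $1/4$ about $0$.

\begin{lemma}\label{torus}
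There is a smooth family $\varphi_s:T_0\to\bR^n$, $0\leq s\leq1$, with $\varphi_0=0$, such that $I+d\varphi_s$ and $\lambda I+d\varphi_1$ are everywhere invertible for all $s,\lambda\in[0,1]$.
\end{lemma}
\begin{proof}
For a compact connected manifold with non-empty boundary, regular homotopy classes of immersions into a manifold of the same dimension correspond bijectively to homotopy classes of fiberwise isomorphisms of the tangent bundles \cite{hirsch,phillips}. So there is an immersion $\psi:T_0\to\bR^n$ with $d\psi$ homotopic to $I$. Multiply it by a large constant, so that $\lambda I+d\psi$ is invertible for $0\leq\lambda\leq1$. By the same theorem, the immersion $y\mapsto y+\psi(y)$ of $T_0$ in $T^n$ is regularly homotopic to the inclusion. Write the homotopy as $y+\varphi_s(y)$ with $\varphi_0=0$. Then $\varphi_1-\psi$ is constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wall}]
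Fix $w$, and let $r\ll w$ be the inverse of an integer. Write $z=(x,t)$ for the coordinates on $N$, and $y=z/r\in T^n$. We trivialize $TN$ by the coordinate frame, so that $\varphi_s(y)$ is a vector field. Remove from $N$ the open coordinate balls of radius $r/4$ centered at the points of $r\bZ^n$ with $|t|\leq5w$. We call them holes. We first define a metric $G$ outside the holes.

\emph{The outer part, $|t|\geq w/2$.} Choose smooth functions $s,\beta,\chi$ of $|t|$, with values in $[0,1]$ and independent of $r$, such that
\[
\begin{array}{ll}
s=0\ \text{ for }|t|\geq4w,\quad& s=1\ \text{ for }|t|\leq3w,\\
\beta=0\ \text{ for }|t|\geq3w,& \beta=1\ \text{ for }|t|\leq2w,\\
\chi=1\ \text{ for }|t|\geq2w,& \chi=0\ \text{ for }|t|\leq w.
\end{array}
\]
Put $\lambda=r^{2\beta}$. With $\nabla$ the Levi-Civita connection of $g$, define a $TN$-valued $1$-form $\vartheta$ and a quadratic form $G$ by
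\begin{equation}\label{outer}
\vartheta=\lambda\Big(\chi\,\mathrm{Id}+\nabla\big(r\lambda^{-1}\varphi_s(y)\big)\Big),\qquad G=|\vartheta|_g^2.
\end{equation}
Then $G=g$ for $|t|\geq4w$, and $G=r^2|\nabla\psi|^2$ for $w/2\leq|t|\leq w$, where $\psi$ now denotes the vector field $\varphi_1(y)$.

\emph{The inner part, $|t|\leq w$.} Let $f\geq0$ be smooth, with $|f'|\leq1$ and $f(t)=|t|$ for $|t|\geq w/2$. Pull back the bundle $(TN,g,\nabla)$ by $(x,t)\mapsto(x,f(t))$, and identify the result with $TN$ by the coordinate frames. This gives a fiber metric $\hat g=h_{f(t)}+dt^2$ and a metric connection $\hat\nabla$. We have $\nabla=\hat\nabla$ for $t\geq w/2$, and $\nabla=\iota\hat\nabla\iota$ for $t\leq-w/2$, where $\iota$ is the reflection reversing $\partial_t$.

In $TN\oplus\bR$, let $Q(t)$ be a rotation of the plane $\bR\partial_t\oplus\bR$, whose angle passes smoothly from $0$ for $t\geq w/2$ to $\pi$ for $t\leq-w/2$. The smooth metric connection
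\[
\cD=Q^{-1}(\hat\nabla\oplus d)\,Q
\]
equals $\nabla\oplus d$ on both components of $\{|t|\geq w/2\}$. Its curvature is conjugate to that of $\hat\nabla\oplus d$, so it is bounded independently of $w$. Let $\st(v)=(2v,|v|^2-1)/(1+|v|^2)$ be the fiberwise inverse stereographic projection for $\hat g$, and put
\begin{equation}\label{inner}
G=\tfrac{r^2}4\big(1+|\psi|^2\big)^2\,\big|\cD(\st\,\psi)\big|^2 .
\end{equation}
The map $\st$ is conformal and $O(n)$-equivariant. So \eqref{inner} equals $r^2|\nabla\psi|^2$ for $w/2\leq|t|\leq w$, and the two definitions agree.

\emph{The estimate.} Fix $z_0=(x_0,t_1)$ with $|t_1|\leq6w$. Use the coordinate $\zeta=(z-z_0)/r$ on the ball $|\zeta|\leq1$ minus the holes. Error terms are measured in $C^2$ with respect to $\zeta$. The constants in $O(\cdot)$ are independent of $z_0$, $r$ and $w$, provided that $r$ is small enough in terms of $w$. The terms $o(1)$ tend to zero with $r$ for fixed $w$, uniformly in $z_0$. We claim that
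\begin{equation}\label{close}
r^{-2}G=G_0+O(r^2),
\end{equation}
where $G_0$ is uniformly positive definite, bounded in $C^2$, and conformal to the pull-back of the round metric by an immersion $\Phi$ into $S^n$.

Suppose first that $|t_1|\geq3w/4$. Take oriented normal coordinates $\kappa$ for $g$ at $z_0$, and the radially parallel orthonormal frame. In this frame $\nabla=d+O(r^2)$ and $r^{-1}\mathrm{Id}=d(\kappa/r)+O(r^2)$. Let $\phi$ be the column of components of $\varphi_s(y)$. Since $\lambda=r^2$ wherever $\chi\neq1$, we have $\lambda\chi=\lambda+O(r^2)$. Therefore
\[
r^{-1}\vartheta=\lambda\,d\Phi+O(r^2),\qquad\Phi:=\kappa/r+\lambda^{-1}\phi .
\]
The $\zeta$-derivatives of $s$ and $\log\lambda$ are $O(r|\log r|/w)=o(1)$. Hence
\begin{equation}\label{frozen}
\lambda\,d\Phi=J\big(\lambda(z_0)I+d\varphi_{s(z_0)}\big)\,d\zeta+o(1),
\end{equation}
where the change of frame $J$ at $z_0$ stays in a compact subset of $GL_n^+(\bR)$. At every point $s=1$ or $\lambda=1$, so this matrix is uniformly invertible by Lemma \ref{torus}. The claim holds with $G_0=\lambda^2|d\Phi|^2$.

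If $|t_1|<3w/4$, take an oriented $\hat g$-orthonormal basis of $T_{z_0}N$, add the unit vector of $\bR$, and extend this frame by $\cD$-parallel transport along coordinate rays. The connection form is then $O(r^2)$: its linear part is controlled by the curvature, and the remainder is at most $C_wr^3$. The section $\st\,\psi$ becomes a map $\Phi$ into $S^n$, which differs from $\st(J\varphi_1(y))$ by $o(1)$ in $C^3$. The claim holds with $G_0=\frac14(1+|\psi|^2)^2|d\Phi|^2$. In particular, $G$ is a Riemannian metric.

\emph{Filling the holes.} Take $z_0$ at the center of a hole. Using a fixed cutoff supported in $|\zeta|<0.4$, change $r^{-2}G$ to $G_0$ on $|\zeta|\leq0.3$. These changes have disjoint supports and preserve \eqref{close}.

By \eqref{frozen} and its inner analogue, $\Phi$ is $C^1$-close near the hole, up to a similarity or to $\st$, to a map $J(\lambda y+\varphi_s(y))$ with constant $\lambda$ and $s$, one of which is $1$. Increase $\lambda$ to $1$, decrease $s$ to $0$, and join $J$ to $I$. This shows that $\Phi$ preserves orientation, and that its restriction to the boundary of the hole is regularly homotopic to the standard inclusion. By Proposition \ref{fill} we can fill the hole with a M\"obius manifold, so that the conformal structure extends smoothly. Extend the metric within this conformal class.

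The inserted manifolds have energy zero. Elsewhere, \eqref{close} shows that the Weyl tensor of $r^{-2}G$ has norm at most $Cr^2$. Each lattice cube of side $r$ thus carries energy at most $Cr^n$, and at most $Cwr^{-n}$ cubes meet $\{|t|\leq6w\}$.
\end{proof}

\section{Cancellation of Weyl curvature}

In this section all manifolds have finite energy and no boundary. By its definition, $\cE$ is conformally invariant and subadditive under disjoint union, and it satisfies
\begin{equation}\label{local}
\cE(-X)=\cE(X),\qquad\cE(X)\leq\cE(U)+E(X\setminus U)\quad\text{for $U\subset X$ open.}
\end{equation}

\begin{lemma}\label{mirror}
We have $\cE(X\sqcup-X)=0$ and $\cE(X)\leq\cE(X\sqcup Y)+\cE(Y)$.
\end{lemma}
\begin{proof}
The manifold $T^{n-2}\times D^2$ embeds in $\bR^n$. By Vitali's covering theorem, finitely many disjoint copies $U_j\subset X$ of it carry all but an arbitrarily small part of the energy. Remove their interiors from $X$ and from $-X$, glue along the boundary tori, and apply Proposition \ref{wall} in Fermi coordinates at each torus. The doubles of the $U_j$ are null-bordant, so the result is a modification of $X\sqcup-X$. Its energy is arbitrarily small.

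For the inequality, it suffices to show that $\cE(X)\leq\cE(X\sqcup Y\sqcup-Y)$. A modification of the latter manifold takes place inside $X\sqcup U\sqcup-U$, where $U$ is the interior of a compact domain of $Y$. Attach to $\overline U$ a collar ending with a product metric, and let $Z$ be the double. Then $X\sqcup Z$ is a modification of $X$. Up to a null set, $Z=U\sqcup-U\sqcup U'\sqcup-U'$, where $U'$ is the open collar. By \eqref{local} and the first assertion, $\cE(X)\leq\cE(X\sqcup U\sqcup-U)$.
\end{proof}

We next cancel manifolds which merely have similar distributions of Weyl tensors. Let $\cS$ be the quotient by $SO(n)$ of the unit sphere in the space of algebraic Weyl tensors, with the quotient $d\leq2$ of the chordal distance. Where $W\neq0$, the tensor $W/|W|$ defines a map $\omega$ from $X$ to $\cS$. Let $\mu_X$ be the image of the measure $|W|^{n/2}dv$ under $\omega$. On finite signed measures on $\cS$ we use the norm
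\[
\|\mu\|=\sup\Big\{\int F\,d\mu:\ |F|\leq1,\ |F(\omega)-F(\omega')|\leq d(\omega,\omega')^{1/2}\Big\}.
\]
By the Arzel\`a--Ascoli theorem, weakly convergent sequences of positive measures converge in this norm.

Write $W'k$ for the linearization of the Weyl tensor at the Euclidean metric $\eu$, applied to a symmetric tensor $k$. Let $k_W$ be the quadratic term, in normal coordinates, of a metric whose curvature at the origin is the Weyl tensor $W$. It is linear in $W$, and $W'k_W=W$.

\begin{proposition}\label{compare}
There is a constant $C$, depending only on $n$, such that
\[
\cE(X\sqcup-Y)\leq C\,\|\mu_X-\mu_Y\|.
\]
\end{proposition}
\begin{proof}
\emph{Two balls.} Let $0<\epsilon\leq2$ and let $r$ be small. Suppose that two metrics on the open unit ball $B$ satisfy $g=\eu+O(r^2)$ and $g'=g+O(\epsilon r^2)$ in $C^2$. Use a cutoff in the boundary shell of thickness $\sqrt\epsilon/2$ to modify $g$ so that it equals $g'$ on the ball enclosed by this shell. The new metric is still $\eu+O(r^2)$ in $C^2$. The two inner balls cancel by Lemma \ref{mirror}, and only the shells remain. Thus
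\begin{equation}\label{balls}
\cE\big((B,g)\sqcup-(B,g')\big)\leq C\sqrt\epsilon\,r^n .
\end{equation}

\emph{Almost constant Weyl tensors.} Fix $\epsilon$. Consider all pairs of manifolds $U,U'$ with nowhere vanishing Weyl tensors and equal energy $m>0$, such that $d(\omega(x),\omega(x'))\leq\epsilon$ for all $x\in U$ and $x'\in U'$. Let $\alpha\leq2$ be the supremum of $\cE(U\sqcup-U')/m$ over these pairs. We claim that $\alpha\leq C\sqrt\epsilon$.

Given a pair, rescale conformally so that $|W|=1$. Energy is now volume. Near any point $x$, a conformal factor equal to $1$ to first order at $x$ kills the Ricci tensor at $x$. The normal coordinate ball of radius $r$ of the new metric, rescaled to unit size, has metric $\eu+r^2k_{W(x)}+O(r^3)$ in $C^2$, uniformly for $x$ in compact sets.

Take maximal $5r$-separated subsets of compact sets carrying half the volume of $U$ and of $U'$. For small $r$ we find in this way equally many disjoint closed balls in $U$ and in $U'$, of total volume $cm+o(1)$ on each side, where $c>0$ depends only on $n$. Pair them off. With suitable oriented frames, each pair satisfies \eqref{balls}. After a set of volume $o(1)$ is discarded, the complements of the balls form a pair of the kind we are considering. Letting $r\to0$, we get
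\[
\cE(U\sqcup-U')\leq C\sqrt\epsilon\,m+(1-c)\alpha m .
\]
Taking the supremum gives $c\alpha\leq C\sqrt\epsilon$, which proves the claim.

\emph{The general case.} Cover $\cS$, up to a null set for $\mu_X+\mu_Y$, by finitely many disjoint open sets $\cS_i$ of diameter at most $\delta$. Concentrate both measures at points $\omega_i\in\cS_i$. This changes them by $O(\sqrt\delta)$ in norm. Add to $(\cS,d^{1/2})$ a point at distance $1$ from all others, and put mass there to make the total masses equal. By Kantorovich--Rubinstein duality \cite[Theorem 1.14]{villani}, the norm of the difference of the two measures is the least cost of transporting one to the other. So there are $m_{ij}\geq0$ with $\sum_jm_{ij}\leq\mu_X(\cS_i)$, $\sum_im_{ij}\leq\mu_Y(\cS_j)$, and
\[
\sum m_{ij}\,d(\omega_i,\omega_j)^{1/2}+\Big(E(X)+E(Y)-2\sum m_{ij}\Big)\leq\|\mu_X-\mu_Y\|+O(\sqrt\delta).
\]
Choose disjoint open sets $X_{ij}\subset\omega^{-1}(\cS_i)$ in $X$ and $Y_{ij}\subset\omega^{-1}(\cS_j)$ in $Y$, both of energy $m_{ij}$. Apply the claim to each pair with $\epsilon=\min(2,d(\omega_i,\omega_j)+2\delta)$, use \eqref{local}, and let $\delta\to0$.
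\end{proof}

The following lemma combines the usual argument for null Lagrangians \cite{bco} with Gilkey's characterization of Pontryagin forms \cite{gilkey}.

\begin{lemma}\label{null}
Let $F$ be a continuous function on algebraic Weyl tensors, positively homogeneous of degree $n/2$, with $F(QW)=\det(Q)F(W)$ for $Q\in O(n)$. Suppose that $\int_{\bR^n}F(W'k)=0$ for every smooth compactly supported $k$. Then $F=\langle\bp(\cdot),P\rangle$ for some $P\in\cP$.
\end{lemma}
\begin{proof}
Fix $W_0$, and a compactly supported $k_0$ equal to $k_{W_0}$ on the unit ball $B$. Let $\theta$ be a linear function, $A$ a constant symmetric tensor, $\phi$ a smooth $1$-periodic function, and $\chi\in C_c^\infty(B)$. Apply the hypothesis to $k_0$ and to $k_0+m^{-2}\chi\,\phi(m\theta)A$, and subtract. Let $m\to\infty$, and then let $\chi$ increase to $1$ on $B$. We obtain
\[
\int_0^1F\big(W_0+\phi''(s)W_1\big)\,ds=F(W_0),\qquad W_1:=W'(\tfrac12\theta^2A).
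\]
Here $\phi''$ is any smooth periodic function of mean zero, so $F$ is affine on every line parallel to $W_1$. Each $k_W$ is a sum of tensors $\theta^2A$, so there is a basis consisting of such tensors $W_1$. In this basis $F$ is affine in each variable. Hence $F$ is a polynomial, homogeneous of degree $n/2$; it is zero if $n$ is odd.

By Weyl's theorem on invariants, $F$ is a combination of complete contractions of the volume form with $n/2$ copies of $W$. By the Bianchi identity, alternating three indices of $W$ gives zero. So each copy has exactly two indices contracted with the volume form, and by the same identity these may be taken to be the first two. The contraction is then a product of traces of powers of the matrix of $2$-forms $W$, that is, a Pontryagin form.
\end{proof}

\begin{proposition}\label{dense}
Let $\mu$ be a finite signed measure on $\cS$ with $\int\bp\,d\mu=0$. Then $\mu$ is a limit in norm of differences $\mu_{Y_1}-\mu_{Y_2}$ with $\cE(Y_1)=\cE(Y_2)=0$.
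\end{proposition}
\begin{proof}
We identify functions on $\cS$ with $SO(n)$-invariant functions of $W$ which are positively homogeneous of degree $n/2$. Let $c>0$ and $t\to0$.

For compactly supported $k$, the union of $\lfloor ct^{-n/2}\rfloor$ copies of $(\bR^n,\eu+tk)$ is a modification of a flat manifold, so it has $\cE=0$. Its measure tends to $c\mu_k$, where $\int F\,d\mu_k=\int_{\bR^n}F(W'k)$. In the same way, unions of copies of $(B,\eu+tk_W)$ show that
\begin{equation}\label{dirac}
\text{every positive multiple of a Dirac mass $\delta_\omega$ is a limit of measures $\mu_Z$.}
\end{equation}
Let $\bar\omega$ be the mirror image of $\omega$. The manifolds $Z\sqcup-Z$ have $\cE=0$, and their measures approximate $c(\delta_\omega+\delta_{\bar\omega})$.

So the conclusion holds for every $\mu$ in the closed linear span of the measures $\mu_k$ and $\delta_\omega+\delta_{\bar\omega}$. Finitely supported measures are dense, so a continuous linear functional $\ell$ is integration against the H\"older function $F(\omega)=\ell(\delta_\omega)$. If $\ell$ vanishes on our span, then $F$ satisfies the hypotheses of Lemma \ref{null}, and hence $\ell(\mu)=0$. The Hahn--Banach theorem finishes the proof.
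\end{proof}

\section{Conclusion}

\begin{proof}[Proof of Theorem \ref{relax}]
The inequality $\cE(X)\geq\|\bp(X)\|$ follows from \eqref{cw}. By the definition of the norm, there is a finitely supported non-negative measure $\mu_0$ on $\cS$, of mass $\|\bp(X)\|$, with $\int\bp\,d\mu_0=\bp(X)$. Let $\epsilon>0$. By \eqref{dirac} there is a manifold $Z$ with $\|\mu_Z-\mu_0\|<\epsilon$. In particular $E(Z)<\|\bp(X)\|+\epsilon$. Proposition \ref{dense}, applied to $\mu_X-\mu_0$, gives $Y_1,Y_2$ with $\cE(Y_i)=0$ and
\[
\|\mu_{X\sqcup Y_2}-\mu_{Z\sqcup Y_1}\|<2\epsilon .
\]
Put $Y=Y_2\sqcup-Z\sqcup-Y_1$. By Lemma \ref{mirror} and Proposition \ref{compare},
\[
\cE(X)\leq\cE(X\sqcup Y)+\cE(Y)\leq2C\epsilon+E(Z)\leq\|\bp(X)\|+(2C+1)\epsilon .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{free}]
Every symmetric tensor $A$ on $M$ is the second fundamental form of some filling $X$. By \eqref{tau}, $\bp(X)$ represents $\xi(M,h)+\tau(A)$. Adding closed components to $X$, we obtain every representative of this class. Modifications of the interior of $X$ leave a neighborhood of $M$ unchanged, so Theorem \ref{relax} gives
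\begin{equation}\label{fixedA}
\inf\{E(X):X\text{ a filling with second fundamental form }A\}=\dist\big(\xi(M,h)+\tau(A),0\big).
\end{equation}
The same argument applies to spin fillings. Theorem \ref{free} follows by taking the infimum over $A$ and using Propositions \ref{range} and \ref{vh}.

Admissible fillings have $\tau(A)=0$ by Proposition \ref{van}, which gives the lower bound in Theorem \ref{main}. For the upper bound, start with a filling of product type. Its modifications are of product type, hence admissible. To make them connected, flatten the metric on a few balls of small radius $r$, at a cost $O(r^n)$, and take connected sums by inversions.

Finally, let $n=4$. The Hirzebruch form $L$ is the integrand in \eqref{sig4}, including the constant, so $\|v\|=12\pi^2|\langle v,L\rangle|$ for $v\in\cP^*$. Evaluation on $L$ maps $\Lambda$ onto $\bZ$, and $\xi(M,h)$ to $\eta(M,h)$ modulo $\bZ$.
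\end{proof}

\section{Consequences}\label{cons}

The round lens space $L(q,1)$ has $\eta=\pm(q-1)(q-2)/3q$ by \cite{apsii}. For instance, the infimum of the energy of the admissible fillings of $L(3,1)$ is exactly $8\pi^2/3$. This manifold has no locally conformally flat filling, yet by Theorem \ref{free} it has non-admissible fillings of arbitrarily small energy. On the other hand, every closed oriented $3$-manifold with $\eta\in\bZ$ is the totally geodesic boundary of manifolds of arbitrarily small energy.

In the spin case, eta invariants are a complete set of obstructions in every dimension $4k$. Put $a_k=1$ for $k$ even and $a_k=2$ for $k$ odd. By Stong's theorem \cite{stong}, $\Lambda_{\mathrm{spin}}$ consists of the functionals which take values in $a_k\bZ$ on $\hat A\,\mathrm{ch}(F\otimes\bC)$, for all tensor products $F$ of exterior powers of the tangent bundle. The index in \eqref{aps} lies in $a_k\bZ$, since spinors are quaternionic for $k$ odd. Hence \emph{a spin boundary $(M^{4k-1},h)$ has admissible spin fillings of arbitrarily small Weyl energy if and only if $\bar\eta_F\in a_k\bZ$ for all tensor products $F$ of exterior powers of $TM$.} For $k=1$ we have $\hat A=-L/8$ in top degree, and the infimum is $96\pi^2\,\dist(\bar\eta_{\bR},2\bZ)$.

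In dimensions $4k\geq8$ there are energy gaps that need no boundary condition. Let $M=S^{4k-1}/\bZ_q$ be round, with $\bZ_q$ acting on $\bC^{2k}$ by scalars, and assume that $q\nmid\binom{2k}k$. This manifold bounds a disc bundle over $\bC P^{2k-1}$. For a filling with $A=h$, the connection $\nabla^A$ is flat, and its holonomy is the given representation. Modulo $\bZ$, the integral $\int_Xp_k$ is then the value on $[M]$ of the Cheeger--Simons class of this representation \cite{chs}. This class lies in $H^{4k-1}(B\bZ_q;\bR/\bZ)$, and its image under the Bockstein isomorphism is $\pm\binom{2k}kx^{2k}\neq0$, where $x$ generates $H^2(B\bZ_q;\bZ)$. Since $[M]$ generates $H_{4k-1}(B\bZ_q)$, we get $\int_Xp_k\in\frac1q\bZ\setminus\bZ$.

For $k\geq2$ the class $p_k$ annihilates $V(h)$, so the same is true of every other filling. Thus every filling of $M$, whatever its topology and second fundamental form, satisfies
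\[
\int_X|W|^{2k}\,dv_g\ \geq\ \Big(q\max_{|W|=1}|\langle\bp(W),p_k\rangle|\Big)^{-1}.
\]

\end{document}
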